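# Klyachko's theorem for higher Lie characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko determined in 1974 which irreducible characters of the symmetric group occur in the Lie character. We answer the same question for the higher Lie character of every cycle type with no part below 7 and no repeated odd part. In particular, for every even $r\ge 8$ and every $m$, the character $\chi^\mu$ occurs for the cycle type $(r^m)$ if and only if $\mu_1-\mu_2$ and $\mu_1'-\mu_2'$ are at most $(r-2)m$. In contrast, for every fixed odd $r\ge3$ the question is NP-hard. For odd $r\ge7$ we nearly locate the transition. With $n=rm$, one linear inequality decides the question when $\mu$ has at most $c_rn^{1-1/(r-2)}$ rows, and the question is NP-hard when $2n^{1-1/r}$ rows are allowed.

## 1. Introduction

The character of the degree $r$ part of the free Lie algebra is
$$L_r=\frac1r\sum_{d\mid r}\operatorname{Mob}(d)\,p_d^{r/d},\tag{1}$$
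where $\operatorname{Mob}$ is the Möbius function. Let $\lambda\vdash n$ have distinct part sizes $r_1,\dots,r_g$, numbered so that their multiplicities satisfy $m_1\ge\dots\ge m_g\ge1$. Put $\ell=\sum m_i$. The higher Lie character $\psi^\lambda$ of $S_n$ has Frobenius image
$$L_\lambda=\prod_i h_{m_i}[L_{r_i}]=\sum_{\mu\vdash n}c_{\lambda\mu}s_\mu .$$

Thrall [T] asked in 1942 for the decomposition of $L_\lambda$. By Gessel and Reutenauer [GR], it governs the distribution of descent sets on the conjugacy class of type $\lambda$. The Littlewood–Richardson rule reduces the problem to rectangles $\lambda=(r^m)$. We study its qualitative form: **when is $c_{\lambda\mu}>0$?**

### Previous results

The cases $r\le2$ are classical. For larger $r$ the following was known.

- Klyachko [K] found the constituents for $m=1$, and Kraśkiewicz and Weyman [KW] found their multiplicities. Kovács and Stöhr [KS] reproved Klyachko's theorem using the Littlewood–Richardson rule.
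- Schocker [Sc] gave a signed formula for all $c_{\lambda\mu}$. He also stated the list of constituents for $m=2$, omitting the proof. Swanson [Sw] notes that his character estimates handle $m=2$ but break down for large $m$.
- Huh, Jung, Kim and Yoo [HJKY] gave a tableau rule when every part greater than 2 occurs at most twice.
- Adin, Hegedüs and Roichman [AHR] computed $c_{\lambda\mu}$ for all $\lambda$ when $\mu$ is a hook.
- Adin, Roichman and Tsilevich [ART] obtained asymptotics for shapes with $\mu_1,\mu_1'=O(\sqrt n)$. For rectangles they assume $m=o(r)$.

### New results

Write $\mu'$ for the conjugate of $\mu$. Call $\mu\vdash n$ **admissible** for $\lambda$ if
$$\mu_1-(\mu_2+\dots+\mu_{k+1})\ \le\ n-\ell-(m_1+\dots+m_k)\qquad(1\le k\le g).\tag{2}$$

**Theorem A.** Suppose that all parts of $\lambda$ are at least 7 and no odd part is repeated. Then $c_{\lambda\mu}>0$ if and only if both $\mu$ and $\mu'$ are admissible. In particular, for every even $r\ge8$, every $m\ge1$ and every $\mu\vdash rm$,
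$$c_{(r^m),\mu}>0\iff \mu_1-\mu_2\le(r-2)m\ \text{ and }\ \mu_1'-\mu_2'\le(r-2)m .$$

For $\lambda=(n)$ this is Klyachko's theorem. The bound 7 is sharp, since $(2,2,2)$ does not occur in $L_6$.

When odd parts are repeated, admissibility of $\mu$ still decides the question unless $\mu$ is very tall.

**Theorem B.** In each of the following cases, $c_{\lambda\mu}>0$ if and only if $\mu$ is admissible.

1. $\lambda=(r^m)$ with $r\ge7$ odd, and $\mu$ has at most $c_rn^{1-1/(r-2)}$ rows. Here $c_r>0$ depends only on $r$.
2. The even parts of $\lambda$ are at least 8, the odd parts are at least 15, and $\mu$ has at least $7\ell$ cells strictly above the main diagonal.

If all parts are at least 15 and $n\ge225$, case 2 applies to at least one of $\mu$ and $\mu'$ for every $\mu$, because the diagonal has at most $\sqrt n$ cells.

**Theorem C.** Fix an odd $r\ge3$. Given $\mu\vdash n=rm$ in unary, it is NP-hard to decide whether $c_{(r^m),\mu}>0$, and #P-hard to compute $c_{(r^m),\mu}$. This holds even if $\mu$ has at most $2n^{1-1/r}$ rows.

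So, unless P = NP, Theorem A has no efficiently checkable extension to arbitrarily repeated odd parts, and the exponent in Theorem B(1) cannot be raised above $1-1/r$.

We do not obtain a positive rule for the multiplicities themselves, and we do not classify the constituents for $r=4,6$.

The main idea is to embed a tensor square in $L_r$. Occurrence in the symmetric powers of a tensor square can be certified by Littlewood–Richardson coefficients alone, however large $m$ is.

## 2. Preliminaries

Unless stated otherwise, symmetric functions are nonnegative integer combinations of Schur functions. We write $F\le G$ if $G-F$ is Schur-positive, and $\mu\in F$ if $s_\mu$ occurs in $F$.

The partition $\bar\mu$ is $\mu$ without its first row, and $f^\mu=\chi^\mu(1)$. The sum $\alpha+\beta$ merges the columns of two partitions, and the union $\alpha\cup\beta$ merges their rows. A partition is *nonlinear* if it is neither a single row nor a single column.

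The first three facts below are standard [M, Chapter I]. The fourth follows by multiplying highest weight vectors and, for unions, conjugating.

**(F1)** We have $h_m[F+G]=\sum_c h_c[F]h_{m-c}[G]$, so $h_m[\,\cdot\,]$ is monotone. Also $h_{c+d}[F]\le h_c[F]h_d[F]$. Hence the diagram of every constituent of $h_{c+d}[F]$ contains a constituent of $h_c[F]$.

**(F2)** We have $F^m=\sum_{\kappa\vdash m}f^\kappa s_\kappa[F]$ and
$$h_m[FG]=\sum_{\kappa\vdash m}s_\kappa[F]s_\kappa[G]\ \ge\ h_m[F]h_m[G].$$

**(F3)** If $F$ is homogeneous, then $\omega(h_m[F])$ equals $h_m[\omega F]$ for even degree and $e_m[\omega F]$ for odd degree.

**(F4)** If $\alpha\in h_c[F]$ and $\beta\in h_d[F]$, then $\alpha+\beta\in h_{c+d}[F]$. The triples $(\mu,\alpha,\beta)$ with $\mu\in s_\alpha s_\beta$ are closed under componentwise sum and componentwise union.

Let $\xi$ be a primitive $k$-th root of unity. Let $C_k^{(j)}$ be the character of the $\xi^j$-eigenspace of the cyclic shift on $V^{\otimes k}$. Then $C_k^{(1)}=C_k^{(-1)}=L_k$.

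**(F5)** (Klyachko [K] for $j=1$; Swanson [Sw] in general.) Let $k\ge4$. A nonlinear $\alpha\vdash k$ occurs in $C_k^{(j)}$ except in the following cases, with $j$ taken modulo $k$:

- $\alpha=(k-1,1)$ and $j=0$;
- $\alpha=(2,1^{k-2})$, with $j=0$ for odd $k$ or $j=k/2$ for even $k$;
- $\alpha=(2,2)$ or $(2,2,2)$, and $j=\pm1$;
- $\alpha=(3,3)$ and $j=\pm2$.

Neither $(k)$ nor $(1^k)$ occurs in $L_k$.

The last two facts are needed only for Theorem B.

**(F6)** (Fomin–Lulov [FL].) If $\gamma\vdash r=dq$, then $|\chi^\gamma(d^q)|^d\le (q!\,d^q)^d f^\gamma/r!$.

**(F7)** (See Rasala [R].) A nonlinear $\gamma\vdash r\ge5$ has $f^\gamma\ge r-1$. If moreover $r\ge9$ and $\gamma\ne(r-1,1),(2,1^{r-2})$, then $f^\gamma\ge r(r-3)/2$.

## 3. Symmetric powers of a tensor square

Halving and splitting lemmas like Lemmas 1 and 4 appear in work on Sylow restrictions by Giannelli and Navarro [GN] and Giannelli and Law [GL]. We include proofs of the forms we need.

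**Lemma 1 (halving).** For every $\mu\vdash2N$ there is $\nu\vdash N$ with $\mu\in s_\nu^2$ and $\nu_1=\lceil\mu_1/2\rceil$.

*Proof.* Write $\mu$ as a union of single even rows and pairs of odd rows. We have $(2x)\in s_{(x)}^2$. The Clebsch–Gordan rule gives $(2x+1,2y+1)\in s_{(x+1,y)}^2$ for $x\ge y\ge0$. Take the union of these relations, using (F4). ∎

**Lemma 2 (doubling).** If $\nu\in U^m$ and $\mu\in s_\nu^2$, then $\mu\in h_m[U^2]$. In particular, every partition of $2m$ occurs in $h_m[s_1^2]$.

*Proof.* By (F2), $\nu\in s_\kappa[U]$ for some $\kappa\vdash m$, and then $h_m[U^2]\ge s_\kappa[U]^2\ge s_\nu^2$. For the last statement, take $U=s_1$ and apply Lemma 1. ∎

Call a partition or skew shape with $N$ cells **$a$-deep** if each of its rows and columns has at most $N-a$ cells.

**Lemma 3.** If a skew shape $\theta$ with $N>2a$ cells is $a$-deep, then $s_\theta$ has an $a$-deep constituent.

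*Proof.* The constituents $\beta$ of $s_\theta$ are the Robinson–Schensted shapes of the reading words of standard tableaux of shape $\theta$. Here $\beta_1$ is the length of a longest increasing subsequence. Any two such tableaux are connected by exchanges of consecutive values, and each exchange changes $\beta_1$ by at most 1.

Suppose no constituent is $a$-deep. Then each has either $\beta_1\ge N-a+1$ or $\beta_1'\ge N-a+1$. In the second case $\beta_1\le a$. Since $N-a+1\ge a+2$, an exchange cannot pass from one case to the other. So all constituents fall under the same case.

Filling $\theta$ row by row gives a constituent whose first row is as long as the longest row of $\theta$. It therefore has $\beta_1\le N-a$. By conjugation, some constituent has $\beta'_1\le N-a$. This is a contradiction. ∎

**Lemma 4 (splitting).** Let $n_i>2a_i>0$, and let $\mu\vdash\sum n_i$ be $(\sum a_i)$-deep. Then $\mu\in\prod_i s_{\alpha^i}$ for some $a_i$-deep partitions $\alpha^i\vdash n_i$.

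*Proof.* By induction it suffices to treat two factors. Put $t_i=n_i-a_i\ge a_i+1$. The rows and columns of $\mu$ have length at most $t_1+t_2$. Define subdiagrams of $\mu$ by
$$\alpha^-=\{(i,j):(i,j+t_2)\in\mu\text{ or }(i+t_2,j)\in\mu\},\qquad \alpha^+=\{(i,j)\in\mu:i,j\le t_1\}.$$

*First, $\alpha^-\subseteq\alpha^+$.* If $(i,j+t_2)\in\mu$, then $j\le t_1$. Also
$$i(t_2+1)\le|\mu|<2t_1+2t_2\le(t_1+1)(t_2+1),$$
so $i\le t_1$. The other case is symmetric.

*Second, $|\alpha^+|\ge n_1$.* This is clear if $\alpha^+=\mu$. Otherwise we may assume by symmetry that $\mu_1>t_1$. Then $\alpha^+$ contains $t_1$ cells of the first row. It also contains an $a_1$-cell subdiagram of $\bar\mu$, because $a_1+1\le t_1$.

*Third, $|\alpha^-|\le n_1$.* If $\alpha^-$ is nonempty, take a removable cell $(i,j)$ of it. By symmetry assume $(i,j+t_2)\in\mu$. Row $i$ then has at least $t_2$ cells outside $\alpha^-$. Now list the cells of $\mu$ outside row $i$ from the bottom row upwards, reading each row from right to left. Each of the first $a_2$ cells has at most $a_2<t_2$ cells to its right, and at most $a_2$ below it. These cells also lie outside $\alpha^-$. Hence $|\mu/\alpha^-|\ge t_2+a_2=n_2$.

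Choose $\alpha\vdash n_1$ with $\alpha^-\subseteq\alpha\subseteq\alpha^+$. Then $\alpha$ is $a_1$-deep and $\mu/\alpha$ is $a_2$-deep. Apply Lemma 3 to $\mu/\alpha$. ∎

For $k\ge5$, let $U_k$ be the sum of $s_\alpha$ over all nonlinear $\alpha\vdash k$. Put $U_4=s_{31}+s_{211}$. In all cases $\omega U_k=U_k$.

**Proposition 5.** For $k\ge4$ and $m\ge1$, every $2m$-deep partition $\mu$ of $2km$ occurs in $h_m[U_k^2]$.

*Proof.* The Littlewood–Richardson rule gives
$$s_{31}^2=s_{62}+s_{611}+s_{53}+2s_{521}+s_{5111}+s_{44}+2s_{431}+s_{422}+s_{4211}+s_{332}+s_{3311}.$$
These shapes and their conjugates are all 18 of the 2-deep partitions of 8. This proves the case $(k,m)=(4,1)$.

In the other cases, (F3) lets us assume $\mu_1\ge\mu_1'$. Take $\nu\vdash km$ from Lemma 1. Then $\nu_1\le km-m$. Since $\nu\subseteq\mu$, we also have $\nu_1'\le\mu_1'\le\mu_1\le2\nu_1$. If $\nu'_1>km-m$, then $\nu_1\le m$, so $\nu_1'\le2m$, a contradiction. Thus $\nu$ is $m$-deep.

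By Lemma 4, $\nu$ occurs in a product of $m$ Schur functions indexed by nonlinear partitions of $k$. For $k\ge5$ this says that $\nu\in U_k^m$.

For $k=4$ and $m\ge2$, pair any factor $s_{22}$ with another factor. All constituents of their product are 2-deep, so they occur in $U_4^2$ by the first paragraph. We can therefore replace the pair by two factors from $\{s_{31},s_{211}\}$ while keeping $\nu$ as a constituent. Repeating this gives $\nu\in U_4^m$.

Lemma 2 finishes the proof. ∎

## 4. Shapes with a long first row

For a homogeneous function $W=\sum a_\gamma s_\gamma$, put $\overline W=\sum a_\gamma s_{\bar\gamma}$.

**Lemma 6 (lifting).** Let $F=\prod_i h_{m_i}[W_i]$ have degree $n$, with each $W_i$ homogeneous. If $\nu\in\prod_i h_{m_i}[\overline W_i]$, then $(n-|\nu|,\nu)$ is a partition and occurs in $F$.

*Proof.* Let $V=\mathbb Cx\oplus X$ with $\dim X\ge n$. In the Schur module $S_\gamma V$, the vectors of maximal degree $\gamma_1$ in $x$ form a $GL(X)$-module isomorphic to $S_{\bar\gamma}X$. They are killed by $\operatorname{Hom}(X,\mathbb Cx)\subset\mathfrak{gl}(V)$, which raises the degree in $x$.

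Products of such vectors are killed by these operators as well. In the module with character $F$, these products span a $GL(X)$-submodule with character $\prod h_{m_i}[\overline W_i]$. A highest weight vector of weight $\nu$ in this submodule is therefore a $GL(V)$-highest weight vector of weight $(n-|\nu|,\nu)$. ∎

**Proposition 7.** Let all parts of $\lambda$ be at least 7. Let $F=\prod_i h_{m_i}[W_i]$, where each $W_i$ is $L_{r_i}$ or $\omega L_{r_i}$. Then every constituent of $F$ is admissible. Conversely, every admissible $\mu$ with $n-\mu_1\le2\ell$ occurs in $F$.

*Proof.* By (F5), $W_i$ omits $(r_i)$ and contains $(r_i-1,1)$, $(r_i-2,2)$ and $(r_i-2,1,1)$. It contains $(r_i-1,1)$ exactly once, because a long cycle has distinct eigenvalues on the standard representation and on its sign twist.

Put $\nu=\bar\mu$. The inequalities (2) become
$$|\nu|+\nu_1+\dots+\nu_k\ \ge\ 2\ell-\sum_{i>k}m_i\qquad(1\le k\le g).\tag{3}$$

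*Necessity.* Set the first variable equal to 1. By the branching rule, $s_\mu$ becomes a function containing $s_\nu$. Also $W_i$ becomes $s_1+G_i$, where $G_i$ is Schur-positive and all its terms have degree at least 2.

Thus $\mu\in F$ implies $\nu\in\prod_i h_{c_i}h_{m_i-c_i}[G_i]$ for some $0\le c_i\le m_i$. Comparing degrees gives $|\nu|\ge2\ell-\sum c_i$. Moreover $\nu$ contains a constituent of $\prod h_{c_i}$, so $\nu_1+\dots+\nu_k\ge c_1+\dots+c_k$. Adding these two inequalities gives (3).

*Sufficiency.* Put $c=2\ell-|\nu|\ge0$. The case $k=g$ of (3) gives $|\nu|\ge\ell$, so $c\le\ell$. Let $\gamma$ consist of the first $c$ cells of the diagram $(m_1,\dots,m_g)$, taken column by column from the left and downwards in each column. We claim that
$$\nu_1+\dots+\nu_k\ge\gamma_1+\dots+\gamma_k\qquad(1\le k\le g).\tag{4}$$

Assume $c>0$, and let $q$ be the full height of the last column used. Then $\gamma_i=m_i$ for $i>q$, and $\gamma_1-\gamma_q\le1$. For $k\ge q$, (4) is exactly (3). Suppose that (4) first fails at some $k<q$. Then $\nu_k<\gamma_k$, so $\nu_i\le\gamma_k-1\le\gamma_i$ for $k<i\le q$. Thus (4) fails at $q$, a contradiction. This proves the claim.

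By (4), $\nu$ dominates $\gamma\cup(1^{2(\ell-c)})$. Hence
$$\nu\in\prod_i h_{\gamma_i}\,s_1^{2(m_i-\gamma_i)}.$$
By Lemma 2, $s_1^{2j}$ and $h_j[s_1^2]$ have the same constituents. So (F1) gives $\nu\in\prod_i h_{m_i}[s_1+s_1^2]$. Finally $\overline W_i\ge s_1+s_2+s_{11}=s_1+s_1^2$, and Lemma 6 gives $\mu\in F$. ∎

## 5. Proof of Theorem A

**Lemma 8.** For every $k\ge4$ we have $U_k^2\le L_{2k}$.

*Proof.* Put $T=V^{\otimes k}$, and let $\rho$ be its cyclic shift. Identify $V^{\otimes2k}$ with $T\otimes T$ by separating odd and even positions. The cyclic shift of $V^{\otimes 2k}$ becomes $\tau(x\otimes y)=\rho y\otimes x$.

Let $\zeta$ be a primitive $2k$-th root of unity, and let $T_j$ be the $\zeta^{2j}$-eigenspace of $\rho$. Suppose that $i+j\equiv1$ and $i\not\equiv j\pmod k$. Then $\tau$ interchanges $T_i\otimes T_j$ and $T_j\otimes T_i$, and $\tau^2$ acts on them as $\zeta^2$. So $v\mapsto v+\zeta^{-1}\tau v$ embeds $T_i\otimes T_j$ in the $\zeta$-eigenspace of $\tau$. Different unordered pairs $\{i,j\}$ give independent images.

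The pairs $\{0,1\}$ and $\{2,-1\}$ give
$$L_{2k}\ge\bigl(C_k^{(0)}+C_k^{(2)}\bigr)L_k.$$
For $k\ne6$, both factors are at least $U_k$ by (F5).

For $k=6$ we also use the pair $\{3,4\}$. By (F5),
$$L_{12}\ge\bigl(C_6^{(0)}+C_6^{(2)}\bigr)L_6+C_6^{(3)}C_6^{(4)}\ge(U_6+s_{222})(U_6-s_{222})+s_{222}^2=U_6^2.\qquad∎$$

*Proof of Theorem A.* Since no odd part is repeated, (F3) gives $\omega L_\lambda=\prod h_{m_i}[\omega L_{r_i}]$. Apply Proposition 7 to $L_\lambda$ and to $\omega L_\lambda$. This proves necessity. It also proves sufficiency when $n-\mu_1\le2\ell$ or $n-\mu_1'\le2\ell$.

In the remaining case $\mu$ is $2\ell$-deep. By Lemma 4, $\mu\in\prod s_{\alpha^i}$ with each $\alpha^i\vdash r_im_i$ being $2m_i$-deep. If $r_i$ is even, then $\alpha^i\in h_{m_i}[L_{r_i}]$ by Proposition 5 and Lemma 8. If $r_i$ is odd, then $m_i=1$ and $\alpha^i\in L_{r_i}$ by (F5). Hence $\mu\in L_\lambda$. ∎

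## 6. Proof of Theorem B

For odd $r$ we embed in $L_r$ a tensor square times a factor $Y$ of odd degree. The task then becomes to fit a single constituent of $h_m[Y]$ inside $\mu$.

### 6.1 Two embeddings

**Lemma 9.** For odd $r\ge7$, every nonlinear $\gamma\vdash r$ occurs in $L_r$ at least $2f^\gamma/(3r)$ times.

*Proof.* Put $f=f^\gamma$. If $f=r-1$, use (F5). Otherwise, by (1), it suffices to show that
$$\sum_{d\mid r,\ d>1}|\operatorname{Mob}(d)\,\chi^\gamma(d^{r/d})|\le f/3.$$
The term $d=r$ is at most 1, which settles the case of prime $r$. So let $r$ be composite. Then $f\ge r(r-3)/2$ by (F7).

Let $r=dq$ with $d\ge3$. Using $(id-j)(id-d+j)\ge i(i-1)d^2$ for $i\ge2$, we get
$$\frac{(q!\,d^q)^d}{r!}=\prod_{i=1}^q\prod_{j=1}^{d-1}\frac{id}{id-j}\le\frac{d^d}{d!}\,q^{(d-1)/2}\le\frac32\,r^{(d-1)/2}.$$
The last step holds because $d^{(d+1)/2}/d!$ is decreasing for $d\ge3$. Now (F6) gives
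$$|\chi^\gamma(d^q)|\le\sqrt r\Bigl(\frac{3f}{2\sqrt r}\Bigr)^{1/d}\le\Bigl(\frac{3rf}{2}\Bigr)^{1/3}\le\frac{6^{1/3}f}{r-3}.$$
There are at most $(r-3)/6$ divisors with $1<d<r$, so together they contribute less than $0.31f$. The term $d=r$ vanishes for $r=9$ and is at most $f/90$ for $r\ge15$. ∎

**Lemma 10.**

(a) Let $r=t+2\ge7$ be odd and $Y=s_{(t-2,2)}+s_{(t-2,1,1)}$. Then $s_1^2Y\le L_r$.

(b) If $r=2k+3\ge15$, then $U_k^2h_3\le L_r$.

*Proof.* Both left sides have only nonlinear constituents.

(a) We have $\frac{t(t-3)}2Y\le s_1^t$. So the multiplicity of $\gamma$ in $s_1^2Y$ is at most $2f^\gamma/(t(t-3))$. For $r\ge9$ we have $t(t-3)\ge3r$, and Lemma 9 applies. For $r=7$,
$$s_1^2Y=s_{52}+s_{511}+2s_{43}+4s_{421}+2s_{4111}+3s_{331}+2s_{322}+3s_{3211}+s_{31111}.$$
By (1), the corresponding multiplicities in $L_7$ are $2,2,2,5,3,3,3,5,2$.

(b) By (F7), $(k-1)U_k\le s_1^k$. So the multiplicity of $\gamma$ in $U_k^2h_3$ is at most $f^\gamma/(k-1)^2\le2f^\gamma/(3r)$. ∎

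We will use the following source of rectangles. Let $Y$ be any function of odd degree $t$, and let $D>0$ be the dimension of the $GL_M$-module with character $\omega Y$. The top exterior power of this module is $\det^{tD/M}$. By (F3),
$$\text{the rectangle with $M$ columns of height $tD/M$ occurs in }h_D[Y].\tag{5}$$

In both parts of Theorem B, Proposition 7 proves necessity and settles the case $n-\mu_1\le2\ell$. It remains to prove that $\mu\in L_\lambda$ when $n-\mu_1>2\ell$.

### 6.2 Part 1

Here $\ell=m$. Take $t$ and $Y$ as in Lemma 10(a), and put $H=\mu_1'$. Implied constants depend only on $r$.

By (F2), $L_\lambda\ge h_m[s_1^2]\,h_m[Y]$. The first factor contains every partition of $2m$, so it suffices to find a constituent of $h_m[Y]$ inside $\mu$.

Let $\mathcal S$ be the set of constituents of all $h_j[Y]$ with $j\ge0$. It is closed under sums by (F4). By (F1), it suffices to find $\sigma\in\mathcal S$ with
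$$\sigma\subseteq\mu,\qquad n-|\sigma|\le2n/r.\tag{6}$$
We divide the columns of $\mu$ into bundles and fit a member of $\mathcal S$ into each bundle. The sum of these members belongs to $\mathcal S$ and lies inside $\mu$.

*Columns of height 1.* There are $A=\mu_1-\mu_2$ of these. For $0\le j\le m$, let $\nu(j)$ consist of the first $2j$ cells of $\bar\mu$, taken column by column. Since $\overline Y=s_1^2$, Lemmas 2 and 6 give
$$\sigma(j):=((t-2)j,\ \nu(j))\in h_j[Y].$$
Choose the largest $j\le m$ with $(t-2)j\le A+\nu(j)_1$. Then $\sigma(j)$ fits into the bundle formed by the first $\nu(j)_1$ columns of $\mu$ and all columns of height 1.

If $j=m$, we are done. Otherwise, by maximality, fewer than $t$ cells of the first row of the bundle are unused. Fewer than $H$ of its other cells are unused. All columns outside this bundle have height at least 2.

*Columns of a fixed height $y\ge2$.* Unless $(t,y)=(5,2)$, the $GL_y$-module with character $Y$ has dimension at least $y^2$. For $y\ge3$, this follows by counting the permutations of its two highest weights. For $y=2$, the dimension is $t-3$.

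This dimension exceeds $\dim SL_y$, so the dual module carries a nonconstant rational $SL_y$-invariant. Since $SL_y$ is connected and has no nontrivial characters, it also carries a nonconstant polynomial invariant. Hence $\mathcal S$ contains a rectangle of height $y$. Fix one, and use it for bundles of the same width.

If $(t,y)=(5,2)$, use $(3,2)\in\mathcal S$ for bundles of three columns. This leaves a fraction $1/6=1/(r-1)$ of their cells unused.

*Tall columns.* By (5), for large $M$ the set $\mathcal S$ contains a rectangle of width $M$ and height $d(M)\sim bM^{t-1}$, where $b>0$. Fix $\theta>1$ with $\theta^{t-1}<1+1/r$, and put $M_k=\lceil\theta^k\rceil$. There is $k_0$ such that
$$2<d(M_k)<d(M_{k+1})\le(1+1/r)\,d(M_k)\qquad(k\ge k_0).$$
Bundle the remaining columns with heights in $[d(M_k),d(M_{k+1}))$ in groups of $M_k$, and use this rectangle in each group. Bundle the columns of each height $y<d(M_{k_0})$ as in the previous step.

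*Counting unused cells.* Every complete bundle of the last two kinds leaves at most a fraction $1/(r-1)$ of its cells unused. Each height class has at most one incomplete bundle, which we discard. By a geometric series, the discarded bundles contain at most
$$O(1)+\sum_{k\ge k_0:\ d(M_k)\le H}M_k\,d(M_{k+1})=O\bigl(H^{t/(t-1)}\bigr)$$
cells. Altogether,
$$n-|\sigma|\le \frac n{r-1}+O\bigl(H^{t/(t-1)}\bigr).$$
Since $1/(r-1)<2/r$, condition (6) holds when $H\le c_rn^{1-1/t}$ and $c_r$ is small enough. ∎

### 6.3 Part 2

Let $o$ be the number of odd parts of $\lambda$, so that $n\ge8\ell+7o$. Put $k_i=r_i/2$ for even $r_i$ and $k_i=(r_i-3)/2$ for odd $r_i$. Lemmas 8 and 10(b), with (F1) and (F2), give
$$L_\lambda\ge h_o[h_3]\prod_i h_{m_i}[U_{k_i}^2].$$
By Lemma 4 and Proposition 5, the product over $i$ contains every $2\ell$-deep partition of $n-3o$. By Lemma 3, it therefore suffices to find $\sigma\in h_o[h_3]$ such that $\sigma\subseteq\mu$ and $\mu/\sigma$ is $2\ell$-deep.

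At least $7\ell$ cells of $\mu$ lie outside its first column, and hence outside any given column. So the condition on the columns of $\mu/\sigma$ is automatic.

If $2\ell<n-\mu_1<2\ell+3o$, take $\sigma=(3o)$. Then $\mu/\sigma$ has more than $2\ell$ cells in its first row and more than $2\ell$ cells outside it, as required.

If $n-\mu_1\ge2\ell+3o$, the condition on rows is also automatic. We then only need some constituent of $h_o[h_3]$ inside $\mu$.

By (5), for $M\ge3$ the rectangle with $M$ columns of height $\binom{M-1}2$ occurs in $h_{\binom M3}[h_3]$. As long as at least three columns of $\mu$ remain, choose the largest $M$ for which this rectangle fits into the remaining diagram, and remove its first $M$ columns. This produces widths $M_1\ge M_2\ge\cdots$. Put $P=\sum_i\binom{M_i}3$. The sum of the rectangles lies inside $\mu$ and occurs in $h_P[h_3]$.

After step $i$, every remaining column has height less than $\binom{M_i}2$. The next group, or the final remainder, has at most $M_i$ columns. So the number of cells beyond the first $M_1$ columns is at most
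$$\sum_i M_i\Bigl(\binom{M_i}2-1\Bigr)\le6P.$$
The first $M_1$ columns have at most $\binom{M_1}2\le P+2$ cells above the diagonal. Hence $7\ell\le7P+2$, so $P\ge\ell\ge o$. Now (F1) supplies $\sigma$. ∎

## 7. Proof of Theorem C

We construct a weight space that consists entirely of highest weight vectors. This strategy was used for Kronecker coefficients by Ikenmeyer, Mulmuley and Walter [IMW], and for plethysm coefficients by Fischer and Ikenmeyer [FI]. The cycle gadgets and duplicate elements are in the style of [GJ].

For odd $r$, (1) gives $\omega L_r=L_r$. Let $\mathcal L$ be the $GL_N$-module with character $L_r$. By (F3), for $N\ge\mu_1$ the number $c_{(r^m),\mu}$ is the multiplicity of the highest weight $\mu'$ in $\Lambda^m\mathcal L$. We call the $N$ coordinates *letters*.

### 7.1 Weight spaces of minimal energy

Give the letters *energies* $E_1<\dots<E_N$. For a weight $w$, put $E(w)=\sum w_iE_i$. Fix a number $E_*$ and a weight basis of $\mathcal L$.

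Let $b$ be the number of basis vectors of energy below $E_*$, and let $\beta$ be the sum of their weights. Let $Z$ be the span of the basis vectors of energy exactly $E_*$.

**Lemma 11.** Let $\delta\in\mathbb N^N$ satisfy $|\delta|=rq$ and $E(\delta)=qE_*$. Let $K$ be the dimension of the $\delta$-weight space of $\Lambda^qZ$. If $\beta+\delta$ is a partition, then its multiplicity as a highest weight in $\Lambda^{b+q}\mathcal L$ is $K$. Otherwise $K=0$.

*Proof.* A set of $b+q$ basis vectors has total energy at least $E(\beta)+qE_*$. Equality holds exactly when the set contains all vectors of energy below $E_*$ and none of energy above $E_*$. Hence the $(\beta+\delta)$-weight space of $\Lambda^{b+q}\mathcal L$ has dimension $K$.

Raising operators strictly decrease energy, so they kill this weight space. Every nonzero vector in it is therefore a highest weight vector. ∎

### 7.2 The reduction

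An instance of three-dimensional matching consists of disjoint sets $A,B,C$ of equal size and a set $\mathcal T\subseteq A\times B\times C$. A perfect matching is a subset of $\mathcal T$ that covers every element exactly once. Deciding whether one exists is NP-complete [GJ]. Counting them is #P-hard, since this includes counting bipartite perfect matchings [V]. We may assume that every element $v$ lies in $\deg v\ge1$ triples.

**Gadget letters.** Introduce two *element letters* $v,v^*$ for each element $v$. Introduce six letters $w_{T,i}$, with $i\in\mathbb Z/6$, for each triple $T$.

We attach to these letters linear forms $\varepsilon$ in independent variables $x_v,y_T,u$. First put
$$\varepsilon(v)=x_v,\qquad \varepsilon(v^*)=\begin{cases}x_v+u,&v\in A\cup B,\\ x_v-2u,&v\in C.\end{cases}$$
For $T=(a,b,c)$, put $(t_1,\dots,t_6)=(a,b^*,c,a^*,b,c^*)$ and define
$$\varepsilon(w_{T,1})=y_T,\qquad\varepsilon(w_{T,i+1})=-\varepsilon(w_{T,i})-\varepsilon(t_i).$$
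This is consistent around the hexagon, because $\varepsilon(a)+\varepsilon(b)+\varepsilon(c)=\varepsilon(a^*)+\varepsilon(b^*)+\varepsilon(c^*)$.

All these forms are distinct. This is clear for the element letters. For the others, compare coefficients of $y_T$ and note that $\varepsilon(w_{T,i+2})-\varepsilon(w_{T,i})=\varepsilon(t_i)-\varepsilon(t_{i+1})\ne0$.

We claim that the only multisets of three gadget letters whose forms sum to zero are
$$\{w_{T,i},\,w_{T,i+1},\,t_i\}.\tag{7}$$
Three element letters cannot have sum zero, by their $x$-coefficients. In any other zero-sum triple, the $y$-coefficients force two letters of the same hexagon with indices of opposite parity, together with one element letter. If the two hexagon letters are adjacent, we get (7). If they are $w_{T,i}$ and $w_{T,i+3}$, the third form would have to be $\varepsilon(t_i)-\varepsilon(t_{i+1})+\varepsilon(t_{i+2})$. This involves all of $x_a,x_b,x_c$, which is impossible for an element letter. The claim follows.

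All coefficients of the forms have absolute value at most 2. Substituting distinct powers of 10 for the variables therefore preserves both distinctness and the claim. We now regard $\varepsilon$ as integer-valued.

**Energies.** Put $R=1+4\max|\varepsilon|$ and $E_*=3R$. Give each gadget letter the energy $R+\varepsilon$. Add one letter $z$ of energy 0.

If there are now $N_0$ letters, add $N_0$ *padding letters*, with energies $-2rRi$ for $1\le i\le N_0$. Put $N=2N_0$, and order all letters by energy.

A monomial of degree $r$ that contains a padding letter has negative energy. Among the other monomials, energy $3R$ requires exactly three gadget letters, counted with multiplicity. So the weights of $Z$ are exactly $z^{r-3}$ times the triples (7). By (1), each has multiplicity $(r-1)(r-2)$.

**The target weight.** Put $q=3|\mathcal T|$. Let $\delta$ be zero on padding letters, and set
$$\delta(w_{T,i})=\delta(v)=1,\qquad\delta(v^*)=\deg v-1,\qquad\delta(z)=(r-3)q.$$
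The gadget letters have total weight $3q$, so $|\delta|=rq$.

The six values of $\varepsilon$ on the hexagon of $(a,b,c)$ sum to $-(x_a+x_b+x_c)$. The element letters, weighted by $\delta$, contribute $\sum_v(\deg v)x_v$; the $u$-terms cancel because $|A|=|B|=|C|$. These contributions add up to zero, so $E(\delta)=qE_*$.

Consider a set of $q$ basis vectors of $Z$ with total weight $\delta$. It must cover each hexagon by three alternate edges. For $T=(a,b,c)$, one choice uses $a,b,c$ and the other uses $a^*,b^*,c^*$. The conditions $\delta(v)=1$ say exactly that the triples making the first choice form a perfect matching. The conditions at $v^*$ and $z$ then hold automatically. Therefore
$$K=\bigl((r-1)(r-2)\bigr)^{q}\cdot\#\{\text{perfect matchings}\}.$$

**Conclusion.** We have $\dim\mathcal L\le N^r/r$, and $r$ is fixed. So $b$ and $\beta$ have polynomial size, and they can be computed in polynomial time by listing Lyndon words.

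If $\beta+\delta$ is not a partition, then $K=0$, and we output $m=1$ and $\mu=(r)$. Otherwise we output $m=b+q$ and $\mu=(\beta+\delta)'$. In both cases $c_{(r^m),\mu}=K$ by Lemma 11. This proves both hardness statements.

It remains to bound the number of rows in the second case. Every basis vector involving a padding letter has energy below $E_*$. Hence the first $N/2$ coordinates of $\beta+\delta$ all equal
$$H=\frac{r\dim\mathcal L}{N}\le N^{r-1}.$$
So $\mu$ has $H$ rows, and $n\ge NH/2\ge H^{r/(r-1)}/2$. This gives $H\le2n^{1-1/r}$. ∎
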